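\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\bG}{\mathbb G}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Two changes of time]{Two changes of time in a group of Heisenberg type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K08, 35R11, 53C18}
\keywords{Conformal fractional powers. Heat kernel. Fundamental solutions}

\begin{abstract}
Garofalo and Tralli used modified heat kernels to invert the conformal fractional power $\mathscr L_s$ of the horizontal Laplacian on a group of Heisenberg type, and to compute its fundamental solution. We give short proofs of both theorems. After a Fourier transform in the centre, one change of the time variable reduces the inversion to Euler's beta integral. A second one turns the fundamental solution into an integral over the light cone, which splits into two gamma integrals. No representation theory and no Bessel, Laguerre or hypergeometric functions are used.
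\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

Let $\bG = \R^m_z\times\R^k_\sigma$ be a group of Heisenberg type, with identity $e$, horizontal Laplacian $\mathscr L$ and homogeneous dimension $Q=m+2k$. A classical theorem, due to Folland \cite{Fo} for the Heisenberg group and to Kaplan \cite{Ka} in general, says that a multiple of $N^{2-Q}$ is a fundamental solution of $-\mathscr L$, where
\[
N(z,\sigma) = (|z|^4+16|\sigma|^2)^{1/4}
\]
is the gauge. Garofalo and Tralli \cite{GT} showed that this formula can be extracted from the heat kernel, and that the same is true for the conformal fractional powers $\mathscr L_s$ of \cite{BFM,RT}. The purpose of this note is to give an elementary proof of their two main theorems.

We adopt the definitions of \cite{GT}. For $-1\le\nu\le1$ and $t>0$ let
\begin{equation}\label{K}
\mathscr K_{(\nu)}((z,\sigma),t) = \frac{2^k}{(4\pi t)^{\frac m2+k}}\int_{\R^k} e^{-\frac it\langle\sigma,\la\rangle}\left(\frac{|\la|}{\sinh|\la|}\right)^{\frac m2+1-\nu} e^{-\frac{|z|^2}{4t}\frac{|\la|}{\tanh|\la|}}\,d\la,
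\end{equation}
and
\begin{equation}\label{P}
P_{(\nu),t}u(g) = \int_{\bG} u(g\circ g')\,\mathscr K_{(\nu)}(g',t)\,dg'.
\end{equation}
The value $\nu=1$ gives the heat semigroup $P_t=P_{(1),t}$. For $0<s<1$ the conformal fractional power and the conformal Riesz potential are
\begin{align}
\mathscr L_s u &= \frac{s}{\G(1-s)}\int_0^\infty \tau^{-1-s}\,(u-P_{(-s),\tau}u)\,d\tau, \label{Ls}\\
\mathscr I_{(2s)}u &= \frac1{\G(s)}\int_0^\infty t^{s-1}P_{(s),t}u\,dt. \label{Is}
\end{align}
For $s=1$ we keep \eqref{Is} and set $\mathscr L_1=-\mathscr L$. The following statements are Theorems 1.1 and 1.2 of \cite{GT}.

\begin{theorem}\label{T:inv}
Let $0<s<1$ and $u\in C_0^\infty(\bG)$. At every point of $\bG$,
\[
\mathscr I_{(2s)}(\mathscr L_s u) = \mathscr L_s(\mathscr I_{(2s)}u) = u.
\]
\end{theorem}

\begin{theorem}\label{T:fs}
Let $0<s\le1$.
\begin{itemize}
\item[(i)] For every $g\ne e$,
\[
\mathscr E_{(s)}(g) \overset{def}{=} \frac1{\G(s)}\int_0^\infty t^{s-1}\mathscr K_{(s)}(g,t)\,dt = \frac{\gamma_s}{\G(s)}\,N(g)^{2s-Q},
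\]
where
\begin{equation}\label{gamma}
\gamma_\nu = \frac{2^{\frac m2+2k-3\nu-1}\,\G\big(\frac12(\frac m2+1-\nu)\big)\,\G\big(\frac12(\frac m2+k-\nu)\big)}{\pi^{\frac{m+k+1}2}}.
\end{equation}
\item[(ii)] The function $\mathscr E_{(s)}$ is smooth off $e$, locally integrable, and vanishes at infinity. It is a fundamental solution of $\mathscr L_s$ with pole at $e$, that is,
\begin{equation}\label{delta}
\int_{\bG}\mathscr E_{(s)}\,\mathscr L_s u\,dg = u(e)\qquad\text{for all } u\in C_0^\infty(\bG).
\end{equation}
\end{itemize}
\end{theorem}

Two routes to these results are known. In \cite{GT}, Theorem \ref{T:inv} is obtained from an explicit computation of the group convolution of $\mathscr K_{(s)}$ with $\mathscr K_{(-s)}$, two lemmas on limits in time, and a delicate cancellation identity \cite[Lemmas 4.2--4.6]{GT}. Theorem \ref{T:fs} is obtained by writing \eqref{K} as an integral of a Bessel function and applying, in turn, hypergeometric identities of Gegenbauer, Kummer and Bateman. The same chain is used for more general exponents in \cite{G1}. The recent paper \cite{G2} treats local Baouendi--Grushin operators, and hence the case $s=1$ of (i), through the Hankel transform of a Macdonald function.

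The other route is earlier and is due to Roncal and Thangavelu \cite{RTaim,RT}; see also Wang and Yang \cite[Section 2]{WY}. There the inverse of $\mathscr L_s$ is read off from its spectral multiplier. The work lies in setting up the group Fourier transform and the Laguerre expansions, in identifying \eqref{Ls} with that multiplier, and in the formula of Cowling and Haagerup \cite{CH} for the transform of the powers of the gauge.

Our proofs replace these ingredients with two substitutions, made at a fixed central frequency $\la$. The first is $\psi=(e^{2|\la|t}-1)/(2|\la|)$. It reduces Theorem \ref{T:inv} to the beta integral $B(s,1-s)$, and no error term is left to cancel. The second is $r=|\la|\coth(t|\la|)$. It maps the domain of integration in Theorem \ref{T:fs} onto the light cone $\{r>|\la|\}$, where the gauge appears as the modulus of the complex number $|z|^2+4i|\sigma|$. The only substantial fact that we quote is the one from which \cite{GT} also starts, namely that $\mathscr K_{(1)}$ is the heat kernel.

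Several of the ingredients are old. The relation \eqref{mult} between the modified and the ordinary heat flow is how Roncal and Thangavelu define their kernel \cite[(2.18)]{RTaim}. Lemma \ref{L:abel} is a version of Abel's inversion formula, see \cite{SKM}, and its proof is modelled on the non-conformal argument in \cite[Proposition 4.1]{GT}. Lemma \ref{L:cone} is M. Riesz's formula for the Laplace transform on the Lorentz cone \cite{Ri}, see also \cite[Chapter VII]{FK}. Splitting a power of the gauge into two conjugate gamma integrals also underlies the computations in \cite[Section 3]{CH} and \cite[Section 3]{RTaim}. The substitution by $\coth$ is the usual way from Mehler's kernel to a Macdonald function; compare \cite{Th}. What seems to be new is that Theorems \ref{T:inv} and \ref{T:fs} reduce directly to these two classical lemmas, both of which we prove in full.

The note is organised as follows. Section \ref{S:prelim} records the elementary properties of the kernels \eqref{K}. Theorem \ref{T:inv} is proved in Section \ref{S:inv}, and Theorem \ref{T:fs} in Section \ref{S:ker}.

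\section{Preliminaries}\label{S:prelim}

\subsection{Groups of Heisenberg type}
The group law on $\bG=\R^m\times\R^k$ is
\[
(z,\sigma)\circ(z',\sigma') = \big(z+z',\sigma+\sigma'+\tfrac12[z,z']\big).
\]
Here $[\cdot,\cdot]:\R^m\times\R^m\to\R^k$ is bilinear and skew, and the maps defined by $\langle J(\la)z,z'\rangle=\langle[z,z'],\la\rangle$ satisfy $J(\la)^2=-|\la|^2I$. In particular $m\ge2$, $k\ge1$ and $Q\ge4$. Lebesgue measure is a Haar measure, and $|\{N<R\}|=cR^Q$. The horizontal Laplacian is $\mathscr L=\sum_{j=1}^mX_j^2$, where $X_j$ is the left-invariant vector field equal to $\p_{z_j}$ at $e$. The Schwartz class $\mathscr S$ of $\R^{m+k}$ is closed under group convolution, see \cite[Chapter 1]{FS}. For $f\in\mathscr S$ we write
\[
\hat f(z,\la)=\int_{\R^k}e^{-i\langle\sigma,\la\rangle}f(z,\sigma)\,d\sigma,\qquad f(z,\sigma)=\frac1{(2\pi)^k}\int_{\R^k}e^{i\langle\sigma,\la\rangle}\hat f(z,\la)\,d\la.
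\]

\subsection{The heat kernel and its modifications}
By the formula of Gaveau, Hulanicki and Cygan \cite{Gav,Hu,Cy}, $\mathscr K_{(1)}$ is the kernel of the semigroup generated by $\mathscr L$, for which see \cite[Theorem 3.1]{Fo75}. Thus, with $P_0=I$,
\begin{equation}\label{heat}
P_tP_\tau=P_{t+\tau},\qquad P_tu=u+\int_0^tP_\tau\mathscr Lu\,d\tau\quad\text{for } u\in C_0^\infty(\bG).
\end{equation}

Set $h(x)=x/\sinh x$, and note that $e^{-x}\le h(x)\le1$ for $x\ge0$. Replacing $\la$ by $-t\la$ in \eqref{K} gives
\begin{equation}\label{Khat}
\hat{\mathscr K}_{(\nu)}((z,\la),t)=(4\pi t)^{-\frac m2}\,h(t|\la|)^{\frac m2+1-\nu}\,e^{-\frac{|z|^2}4|\la|\coth(t|\la|)}.
\end{equation}
The positive powers of $h(|\la|)$ are Schwartz functions of $\la$. The function $|\la|\coth|\la|$ is smooth, is at least $1$, and has bounded derivatives of every positive order. Hence $\mathscr K_{(\nu)}(\cdot,t)\in\mathscr S$, and $P_{(\nu),t}$ acts both on $\mathscr S$ and on bounded functions. The scaling $\mathscr K_{(\nu)}((z,\sigma),t)=t^{-Q/2}\mathscr K_{(\nu)}((z/\sqrt t,\sigma/t),1)$ then yields
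\begin{equation}\label{size}
|\mathscr K_{(\nu)}(g,t)|\le\frac{C\,t^{Q/2}}{(t+N(g)^2)^{Q}},\qquad\int_0^\infty t^{\nu-1}|\mathscr K_{(\nu)}(g,t)|\,dt\le C\,N(g)^{2\nu-Q}.
\end{equation}
The second bound follows from the first because $|\nu|<Q/2$.

For $f\in\mathscr S$, the Fourier transform of \eqref{P} is
\[
\widehat{P_{(\nu),t}f}(z,\la)=\int_{\R^m}e^{\frac i2\langle[z,z'],\la\rangle}\,\hat f(z+z',\la)\,\hat{\mathscr K}_{(\nu)}((z',\la),t)\,dz'.
\]
By \eqref{Khat}, we have $\hat{\mathscr K}_{(\nu)}=h(t|\la|)^{1-\nu}\hat{\mathscr K}_{(1)}$, and $\hat{\mathscr K}_{(1)}$ lies between $0$ and the Gaussian $(4\pi t)^{-m/2}e^{-|z|^2/4t}$. Therefore
\begin{equation}\label{mult}
\widehat{P_{(\nu),t}f}=h(t|\la|)^{1-\nu}\,\widehat{P_tf},\qquad|\widehat{P_tf}(z,\la)|\le\sup_{z'}|\hat f(z',\la)|.
\end{equation}
Since $\la$ is only a parameter in the integral above, factors depending on $\la$ pass through it. The semigroup law thus gives
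\begin{equation}\label{comp}
\big(P_{(\nu),t}P_{(\mu),\tau}f\big)^{\wedge}=h(t|\la|)^{1-\nu}\,h(\tau|\la|)^{1-\mu}\,\widehat{P_{t+\tau}f}.
\end{equation}
In particular, the operators $P_{(\nu),t}$ commute with each other on $\mathscr S$.

\section{The inversion theorem for $\mathscr L_s$}\label{S:inv}

The inversion of the ordinary fractional power $(-\mathscr L)^s$ rests on the fact that $\int_0^vt^{s-1}(v-t)^{-s}dt$ does not depend on $v$. The next lemma, which concerns functions of one variable, shows that the same mechanism works in the presence of the factors $h$.

\begin{lemma}\label{L:abel}
Let $0<s<1$ and $a>0$, and let $F:[0,\infty)\to\mathbb C$ be bounded and Lipschitz. Then
\[
s\int_0^\infty\!\!\int_0^\infty\frac{h(at)^{1-s}}{t^{1-s}}\;\frac{F(t)-h(a\tau)^{1+s}F(t+\tau)}{\tau^{1+s}}\,d\tau\,dt=\G(s)\G(1-s)\,F(0).
\]
\end{lemma}

\begin{proof}
Put
\[
\psi(t)=\frac{e^{2at}-1}{2a},\qquad G(t)=e^{-(1-s)at}F(t).
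\]
Then $G$ and $G'$ decay exponentially. Since $h(at)/t=e^{at}/\psi(t)$ and $\psi'(t)=e^{2at}$, the integrand, multiplied by $s$, is the product of $e^{2(1-s)at}\psi(t)^{s-1}$ and
\[
\frac{s\,G(t)}{\tau^{1+s}}-\frac{s\,\psi'(\tau)\,G(t+\tau)}{\psi(\tau)^{1+s}}
=\frac{\p}{\p\tau}\left[\frac{G(t+\tau)}{\psi(\tau)^s}-\frac{G(t)}{\tau^s}\right]-\frac{G'(t+\tau)}{\psi(\tau)^s}.
\]
The bracket tends to $0$ as $\tau\to\infty$. It is $O(\tau^{1-s})$ as $\tau\to0$, because $\psi(\tau)=\tau+O(\tau^2)$. So only the last term survives the integration in $\tau$. With $v=t+\tau$, the left-hand side in the lemma becomes
\begin{equation}\label{sonine}
-\int_0^\infty G'(v)\left(\int_0^ve^{2(1-s)at}\,\psi(t)^{s-1}\,\psi(v-t)^{-s}\,dt\right)dv.
\end{equation}
In the inner integral let $x=\psi(t)/\psi(v)$. Then
\[
1-x=\frac{e^{2at}\,\psi(v-t)}{\psi(v)},\qquad dx=\frac{e^{2at}}{\psi(v)}\,dt,
\]
and that integral equals $\int_0^1x^{s-1}(1-x)^{-s}dx=\G(s)\G(1-s)$ for every $v$. As its integrand is positive and $G'\in L^1$, this also justifies the change in the order of integration that led to \eqref{sonine}. Finally, $-\int_0^\infty G'=G(0)=F(0)$.
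\end{proof}

\begin{proof}[Proof of Theorem \ref{T:inv}]
Define
\[
D_{t,\tau}=P_{(s),t}(I-P_{(-s),\tau})u=(I-P_{(-s),\tau})P_{(s),t}u\in\mathscr S.
\]
For fixed $z$ and $\la\ne0$, let $a=|\la|$ and $F(t)=\widehat{P_tu}(z,\la)$. By \eqref{mult} and \eqref{comp},
\begin{equation}\label{three}
\begin{aligned}
\widehat{P_{(s),t}u}&=h(at)^{1-s}F(t),\\
(u-P_{(-s),\tau}u)^\wedge&=F(0)-h(a\tau)^{1+s}F(\tau),\\
\hat D_{t,\tau}&=h(at)^{1-s}\big[F(t)-h(a\tau)^{1+s}F(t+\tau)\big].
\end{aligned}
\end{equation}

We first check convergence. The function $\omega(\la)=\sup_z\big(|\hat u(z,\la)|+|\widehat{\mathscr Lu}(z,\la)|\big)$ is bounded and rapidly decreasing. By \eqref{P}, the $L^1(\R^k)$ norm of $P_\tau\mathscr Lu(z,\cdot)$ is bounded in $\tau$, so we may take the Fourier transform under the integral sign in \eqref{heat}. Then \eqref{mult} shows that $F$ is bounded by $\omega(\la)$ and is Lipschitz with constant $\omega(\la)$. Since $0\le1-h(a\tau)^{1+s}\le2a\tau$, it follows that
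\[
\big|F(t)-h(a\tau)^{1+s}F(t+\tau)\big|\le2(1+|\la|)\,\omega(\la)\min\{1,\tau\},\qquad t\ge0.
\]
Moreover
\[
\int_0^\infty t^{s-1}h(at)^{1-s}dt=C|\la|^{-s},\qquad\int_0^\infty\tau^{-1-s}\min\{1,\tau\}\,d\tau<\infty,
\]
and $|\la|^{-s}$ is locally integrable in $\R^k$, because $s<1\le k$. Write $\|f\|_*=\int_{\R^k}\sup_z|\hat f(z,\la)|\,d\la$, so that $\sup|f|\le\|f\|_*$. These estimates and \eqref{three} show that the integrals
\[
\int_0^\infty\frac{\|P_{(s),t}u\|_*}{t^{1-s}}\,dt,\qquad\int_0^\infty\frac{\|u-P_{(-s),\tau}u\|_*}{\tau^{1+s}}\,d\tau,\qquad\int_0^\infty\!\!\int_0^\infty\frac{\|D_{t,\tau}\|_*}{t^{1-s}\tau^{1+s}}\,d\tau\,dt
\]
are finite.

By the finiteness of the first two, $\mathscr I_{(2s)}u$ and $\mathscr L_su$ are bounded continuous functions, and an operator with integrable kernel can be moved under the integrals \eqref{Is} and \eqref{Ls}. By the finiteness of the third, both compositions in the theorem are therefore equal to the absolutely convergent integral
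\[
\frac{s}{\G(s)\G(1-s)}\int_0^\infty\!\!\int_0^\infty\frac{D_{t,\tau}(z,\sigma)}{t^{1-s}\tau^{1+s}}\,d\tau\,dt.
\]
The same bound lets us express $D_{t,\tau}$ by Fourier inversion and integrate in $(t,\tau)$ first. By \eqref{three} and Lemma \ref{L:abel}, that integration, together with the constant in front, gives $F(0)=\hat u(z,\la)$. We are left with
\[
\frac1{(2\pi)^k}\int_{\R^k}e^{i\langle\sigma,\la\rangle}\hat u(z,\la)\,d\la=u(z,\sigma).\qedhere
\]
\end{proof}

\section{Computing the kernels}\label{S:ker}

The computation in this section is independent of Section \ref{S:inv}, which is used only for \eqref{delta}.

\subsection{An integral over the light cone}

\begin{lemma}\label{L:cone}
Let $\alpha>-1$, $\beta=\alpha+\frac{k+1}2$, $b>0$ and $\sigma\in\R^k$. Then
\[
\int_{\R^k}\int_{|\la|}^\infty(r^2-|\la|^2)^\alpha e^{-br+i\langle\sigma,\la\rangle}\,dr\,d\la=\frac{2^{2\beta-1}\pi^{\frac{k-1}2}\,\G(\alpha+1)\,\G(\beta)}{(b^2+|\sigma|^2)^{\beta}},
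\]
and the integral converges absolutely.
\end{lemma}

\begin{proof}
After a rotation, $\langle\sigma,\la\rangle=|\sigma|\la_1$, where $\la=(\la_1,\la')\in\R\times\R^{k-1}$. Put $r=\xi+\eta$ and $\la_1=\eta-\xi$, so that $dr\,d\la_1=2\,d\xi\,d\eta$. The cone becomes $\{\xi,\eta>0,\ |\la'|^2<4\xi\eta\}$, and the integrand becomes
\[
(4\xi\eta-|\la'|^2)^\alpha\,e^{-(b+i|\sigma|)\xi}\,e^{-(b-i|\sigma|)\eta}.
\]
Polar coordinates and the beta integral give
\[
\int_{|\la'|^2<4\xi\eta}(4\xi\eta-|\la'|^2)^\alpha\,d\la'=\pi^{\frac{k-1}2}\,\frac{\G(\alpha+1)}{\G(\beta)}\,(4\xi\eta)^{\beta-1}.
\]
When $k=1$ there is no variable $\la'$, and this is an identity since $\beta=\alpha+1$. What remains is the product of two conjugate integrals:
\[
2^{2\beta-1}\pi^{\frac{k-1}2}\,\frac{\G(\alpha+1)}{\G(\beta)}\left|\int_0^\infty\xi^{\beta-1}e^{-(b+i|\sigma|)\xi}\,d\xi\right|^2.
\]
The last integral equals $\G(\beta)(b+i|\sigma|)^{-\beta}$, which proves the formula. The case $\sigma=0$, in which the integrand is positive, gives the absolute convergence.
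\end{proof}

\subsection{The fundamental solution}

\begin{proposition}\label{P:gauge}
For $-1\le\nu\le1$ and $g\ne e$, with $\gamma_\nu$ as in \eqref{gamma},
\[
\int_0^\infty t^{\nu-1}\mathscr K_{(\nu)}(g,t)\,dt=\gamma_\nu\,N(g)^{2\nu-Q}.
\]
\end{proposition}

\begin{proof}
By \eqref{size} and dominated convergence, both sides are continuous off $e$. We may thus assume that $g=(z,\sigma)$ with $z\ne0$. For $\la\ne0$, the variable $r=|\la|\coth(t|\la|)$ decreases from $\infty$ to $|\la|$ as $t$ runs from $0$ to $\infty$, and
\[
-\frac{dr}{dt}=\left(\frac{|\la|}{\sinh(t|\la|)}\right)^2=r^2-|\la|^2.
\]
Hence \eqref{Khat} gives
\begin{align*}
\int_0^\infty t^{\nu-1}\hat{\mathscr K}_{(\nu)}((z,\la),t)\,dt
&=(4\pi)^{-\frac m2}\int_0^\infty\left(\frac{|\la|}{\sinh(t|\la|)}\right)^{\frac m2+1-\nu}e^{-\frac{|z|^2}4r}\,dt\\
&=(4\pi)^{-\frac m2}\int_{|\la|}^\infty(r^2-|\la|^2)^\alpha e^{-\frac{|z|^2}4r}\,dr,
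\end{align*}
where $\alpha+1=\frac12(\frac m2+1-\nu)>0$. We invert the Fourier transform by Lemma \ref{L:cone}, with $b=|z|^2/4$. The absolute convergence in that lemma allows us to exchange the integrations in $t$ and $\la$. Here $\beta=\frac12(\frac m2+k-\nu)=\frac{Q-2\nu}4$ and $b^2+|\sigma|^2=N(g)^4/16$. The result is
\[
(2\pi)^{-k}(4\pi)^{-\frac m2}\,2^{6\beta-1}\pi^{\frac{k-1}2}\,\G(\alpha+1)\G(\beta)\,N(g)^{-4\beta}=\gamma_\nu\,N(g)^{2\nu-Q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fs}]
Part (i) is the case $\nu=s$ of Proposition \ref{P:gauge}. Since $N^4$ is a polynomial that is positive off $e$, and $0<Q-2s<Q$, the function $\mathscr E_{(s)}$ is smooth off $e$, locally integrable, and vanishes at infinity.

It remains to prove \eqref{delta}. By \eqref{size} and Fubini's theorem,
\begin{equation}\label{pair}
\mathscr I_{(2s)}f(e)=\int_{\bG}\mathscr E_{(s)}\,f\,dg\qquad\text{whenever }\int_{\bG}N^{2s-Q}|f|\,dg<\infty.
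\end{equation}
Let $s<1$. We saw in Section \ref{S:inv} that $f=\mathscr L_su$ is bounded. For $g$ outside the support of $u$, \eqref{Ls} and \eqref{size} with $\nu=-s$ give
\[
|f(g)|\le C\int_{\bG}|u(g')|\,N(g^{-1}\circ g')^{-Q-2s}\,dg',
\]
which is $O(N(g)^{-Q-2s})$ at infinity. So \eqref{pair} applies, and its left-hand side is $u(e)$ by Theorem \ref{T:inv}.

If $s=1$, then \eqref{pair} applies to $f=-\mathscr Lu\in C_0^\infty(\bG)$. By \eqref{heat} its left-hand side is $u(e)-\lim_{t\to\infty}P_tu(e)$, and the limit is zero because $|P_tu|\le Ct^{-Q/2}\|u\|_{L^1}$ by \eqref{size}.
\end{proof}

\begin{remark}
Left-translating \eqref{pair} shows that $\mathscr I_{(2s)}u$ is the group convolution $u\star\mathscr E_{(s)}$. Thus Theorem \ref{T:inv} also says that $\mathscr L_s(u\star\mathscr E_{(s)})=u$ pointwise, for $0<s<1$ and $u\in C_0^\infty(\bG)$.
\end{remark}

\begin{remark}
The two remaining results stated in the introduction of \cite{GT} are contained in Proposition \ref{P:gauge}. The case $\nu=1$ is the formula of Folland and Kaplan, with constant $\gamma_1$. The power of $2$ in $\gamma_1$ is $\frac m2+2k-4$, in agreement with \cite[Theorem 1.2]{GT} and \cite[Theorem 1.3]{G1}; it is misprinted as $\frac m2+2k-2$ in the arXiv version of \cite[Corollary 1.3]{GT}.

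Next, the heat kernel of the extension problem in \cite{GT} is
\[
q_{(\pm s)}((z,\sigma),t,y)=(4\pi t)^{\pm s-1}\mathscr K_{(\pm s)}((\tilde z,\sigma),t),
\]
where $\tilde z\in\R^m$ is any vector with $|\tilde z|^2=|z|^2+y^2$. Hence, for $0<s\le1$ and $y>0$,
\[
\int_0^\infty q_{(\pm s)}((z,\sigma),t,y)\,dt=(4\pi)^{\pm s-1}\gamma_{\pm s}\,\big((|z|^2+y^2)^2+16|\sigma|^2\big)^{-\frac{Q\mp2s}4},
\]
which is \cite[Theorem 1.4]{GT}.
\end{remark}

\end{document}
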